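\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hyp}{\mathbb H^{2}(-a^{2})}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Navier-Stokes on the 2D hyperbolic space]{A short proof of existence and uniqueness for the Navier-Stokes equations on the 2D hyperbolic space}
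\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Czubak found a weak formulation of the Navier-Stokes equations on the hyperbolic plane that admits the $L^2$ harmonic $1$-forms as data and still has unique global solutions. We give a short, self-contained proof of their theorem. Galerkin approximation and compactness are replaced by a contraction in space-time $L^4$, repeated a number of times that is bounded in terms of the initial energy.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The velocity $u$ and the pressure $p$ of a viscous incompressible fluid in the plane obey
\begin{equation}\tag{$\mathrm{NS}_{\R^2}$}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0.
\end{equation}
Every divergence free datum of finite energy produces exactly one global solution with finite energy and finite dissipation \cite{Lbook, Temam}. On the hyperbolic plane $\Hyp$ of curvature $-a^2$, $a>0$, the corresponding system is \cite{EbinMarsden}
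\begin{equation}\tag{$\mathrm{NS}_{\Hyp}$}
\partial_t u+2\Def^*\Def u+\nabla_u u+\dd p=0,\qquad \dd^*u=0.
\end{equation}
Here vector fields are identified with $1$-forms, $\nabla$ is the Levi-Civita connection, $\Def u$ is the symmetric part of $\nabla u$, and a star denotes the formal adjoint.

For this system uniqueness fails. There are nonconstant harmonic functions $F$ with $\dd F\in L^2$, and $\psi(t)\dd F$ is a solution for every smooth $\psi$ \cite{CC10, KhesinMisiolek}. Chan and Czubak \cite{CC13} recovered uniqueness by admitting the forms $\dd F$ as test forms as well as data. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Overview of earlier proofs}
The proof in \cite{CC13} adapts the Faedo-Galerkin scheme of \cite{Temam}. One chooses a basis, solves the finite dimensional systems, bounds a fractional time derivative, and applies a compactness theorem on geodesic balls. Since the test forms $\dd F$ are not compactly supported, the nonlinear term requires a further estimate at infinity. The initial value and continuity in time are recovered afterwards, and uniqueness is a separate Gronwall argument.

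That $\dd F$ has finite dissipation is shown in \cite{CC13} by a computation on the Poincar\'e disk and a power series estimate. Chan, Czubak and Pinilla Suarez \cite[Section 3]{CCP}, following an observation of Struwe, later replaced this part by an integration by parts against a cutoff function. Our Lemma \ref{harmonic} is a variant of their argument.

Another approach is due to Pierfelice \cite{Pierfelice}. She fixes the pressure by solving an elliptic equation, develops a Fujita-Kato theory from dispersive and smoothing estimates for the heat semigroup on vector fields, and obtains unique Leray solutions on a class of surfaces containing $\Hyp$. More recently, Wang and Braunstein \cite{WangBraunstein} treated negatively curved surfaces of bounded geometry. Their data lie in the closure of the compactly supported divergence free fields, which excludes the forms $\dd F\neq0$.

\subsection{Function spaces}\label{spaces}
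We write $g$ for the metric on tensors of any type, $\abs{\cdot}$ for the pointwise norm, $\norm{\cdot}_p$ for the norm of $L^p(\Hyp)$, and $(\cdot,\cdot)$ for the $L^2$ inner product. Let
\[
((u,v))=2\int_{\Hyp} g(\Def u,\Def v)\Vol,\qquad \norm{u}=((u,u))^{\frac12}.
\]
The spaces are those of \cite{CC13}:
\begin{itemize}
\item $H^1$: the $1$-forms $u\in L^2$ with distributional $\Def u\in L^2$, normed by $(\norm{u}_2^2+\norm{u}^2)^{1/2}$.
\item $\Lambda^1_c$: the smooth compactly supported $1$-forms. Its closure in $H^1$ is $H^1_0$.
\item $\Lambda^1_{c,\sigma}=\{\theta\in\Lambda^1_c:\dd^*\theta=0\}$. Its closures in $H^1$ and in $L^2$ are $\bV$ and $\bH$.
\item $\F=\{\dd F: F \text{ harmonic on }\Hyp,\ \dd F\in L^2\}$.
\item $\V=\bV\oplus\F$ and $\cH=\bH\oplus\F$.
\end{itemize}
As usual, $\cH$ is embedded in the dual space $\V'$ by means of $(\cdot,\cdot)$. For $u\in\V$, the elements $Au$ and $Bu$ of $\V'$ are given by
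\begin{equation}\label{AB}
\ip{Au,v}=((u,v)),\qquad \ip{Bu,v}=\int_{\Hyp} g(\nabla_uu,v)\Vol,\qquad v\in\V.
\end{equation}

\subsection{Main results}
The theorem to be proved is the following.

\begin{thm}[Chan and Czubak {\cite[Theorem 1.3]{CC13}}]\label{main}
Let $u_0\in\bH\oplus\F$ and $0<T<\infty$. There is exactly one $u\in C([0,T];\bH\oplus\F)\cap L^2(0,T;\V)$ such that
\begin{itemize}
\item[a)] $\partial_tu\in L^2(0,T;\V')$,
\item[b)] $u(0)=u_0$,
\item[c)] $\partial_tu+Au+Bu=0$ in $L^2(0,T;\V')$.
\end{itemize}
\end{thm}

\begin{remark}
The statement presupposes that $\F\subset H^1_0$, that $\V$ is a Hilbert space densely embedded in the Hilbert space $\cH$, and that $Au$ and $Bu$ belong to $L^2(0,T;\V')$. All of this is proved below, and no result of \cite{CC13} is used. Apart from basic integration and Hilbert space theory, we rely on the Weitzenb\"ock formula, Weyl's lemma, the spectral theorem and Banach's fixed point theorem.
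\end{remark}

Two corollaries from \cite{CC13} follow in a few lines.

\begin{cor}[Energy equality]\label{energycor}
The solution satisfies
\[
\norm{u(t)}_2^2+4\int_0^t\norm{\Def u(s)}_2^2\,\dd s=\norm{u_0}_2^2,\qquad 0\le t\le T.
\]
\end{cor}

\begin{cor}[Harmonic data]\label{harmoniccor}
If $u_0\in\F$, the solution is $e^{-2a^2t}u_0$.
\end{cor}

\subsection{Idea of the proof}
We measure everything in $L^4$ of space and time. The operator $B$ is locally Lipschitz from this space to $L^2_t\V'$, and solving the linear equation leads from $L^2_t\V'$ back to $L^4$. This gives uniqueness, and it gives existence until the $L^4$ norm of the linear flow reaches a fixed threshold. By that time the solution has accumulated a fixed amount of $\int\norm{u}_4^4\,\dd t$. The energy equality bounds the whole integral by $2\norm{u_0}_2^4$, so finitely many repetitions reach the time $T$. No weak limit is taken, and so the support of a test form never matters: once $\F\subset H^1_0$ is known, the harmonic forms need no separate treatment.

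The ingredients have Euclidean precedents. The fixed point method goes back to Fujita and Kato \cite{FujitaKato}. The closest model is \cite[Chapter 5]{BCD}, where the problem on $\R^2$ is solved by a fixed point in $L^4_t\dot H^{1/2}$ together with the energy equality, and the heat equation is estimated one frequency at a time. An approach through $L^2$ maximal regularity, on planar domains and compact surfaces, is in \cite[Appendix A]{AgrestiVeraar}. Cutting time into intervals that carry a fixed space-time norm is a standard device for dispersive equations \cite{Tao}. What we add is the observation that these ideas reduce Theorem \ref{main}, harmonic forms included, to the few elementary estimates below. No heat kernel bounds, Leray projection or interpolation spaces are needed.

\subsection{Organization of the article}
Section \ref{FA} proves the Korn and Ladyzhenskaya inequalities, and Section \ref{Fsection} deals with $\F$. The curvature appears in the proof of the theorem only in these two sections. Section \ref{operators} contains the estimates for $B$ and $\partial_t+A$. Existence, uniqueness and the corollaries are in Sections \ref{exist}, \ref{unique} and \ref{corollaries}. Appendix \ref{appendix} puts the spectral theorem in the form we use.

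\section{Functional analysis on \texorpdfstring{$\Hyp$}{the hyperbolic plane}}\label{FA}

\subsection{Korn inequality}

\begin{lemma}\label{korn}
For $u\in\Lambda^1_c$,
\begin{equation}\label{kornid}
\norm{u}^2=\norm{\dd u}_2^2+2\norm{\dd^*u}_2^2+2a^2\norm{u}_2^2.
\end{equation}
Every $u\in H^1_0$ has a weak derivative $\nabla u\in L^2$, and
\begin{equation}\label{kornineq}
\norm{\nabla u}_2^2+a^2\norm{u}_2^2\le\norm{u}^2.
\end{equation}
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula on $1$-forms \cite{Jost} reads $\dd\dd^*+\dd^*\dd=\nabla^*\nabla+\Ric$, and here $\Ric=-a^2$. Hence for $u\in\Lambda^1_c$
\begin{equation}\label{bochner}
\norm{\nabla u}_2^2=\norm{\dd u}_2^2+\norm{\dd^*u}_2^2+a^2\norm{u}_2^2.
\end{equation}
Splitting $\nabla u$ into its symmetric and antisymmetric parts gives $\abs{\nabla u}^2=\abs{\Def u}^2+\frac12\abs{\dd u}^2$. So $\norm{u}^2=2\norm{\nabla u}_2^2-\norm{\dd u}_2^2$, and \eqref{kornid} follows. Comparing \eqref{kornid} with \eqref{bochner} gives \eqref{kornineq} on $\Lambda^1_c$, and by density on $H^1_0$.
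\end{proof}

Thus $\norm{\cdot}$ is an equivalent norm on $H^1_0$. From now on $H^1_0$ and its subspaces carry the inner product $((\cdot,\cdot))$, and $\V'$ carries the dual norm.

\subsection{Ladyzhenskaya inequality}
We use the half-plane model $\{y>0\}$, in which
\[
g=\frac{\dd x^2+\dd y^2}{(ay)^2},\qquad \Vol=\frac{\dd x\,\dd y}{(ay)^2},\qquad \norm{\dd f}_1=\iint\sqrt{f_x^2+f_y^2}\;\frac{\dd x\,\dd y}{ay}.
\]
The Euclidean proof \cite{Lbook} carries over because the weight $1/y$ is decreasing.

\begin{lemma}\label{lady}
If $u\in H^1_0$, then $\norm{u}_4^4\le4\norm{u}_2^2\norm{u}^2$.
\end{lemma}

\begin{proof}
By density we may assume $u\in\Lambda^1_c$. Let $f=\abs{u}^2$. Integrating horizontally, and then vertically from $0$ to $y$, we get
\[
\frac{f(x,y)}{ay}\le\int_{\R}\frac{\abs{f_x(s,y)}}{ay}\,\dd s=:P(y),\qquad
\frac{f(x,y)}{ay}\le\int_0^\infty\frac{\abs{f_y(x,s)}}{as}\,\dd s=:Q(x).
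\]
Multiply the two bounds and integrate. Since $\abs{\dd f}\le2\abs{u}\abs{\nabla u}$,
\[
\norm{u}_4^4\le\int_0^\infty P\,\dd y\int_\R Q\,\dd x\le\norm{\dd f}_1^2\le4\norm{u}_2^2\norm{\nabla u}_2^2,
\]
and \eqref{kornineq} finishes the proof.
\end{proof}

\section{The space of harmonic gradients}\label{Fsection}

\begin{lemma}\label{harmonic}
We have $\F\subset H^1_0$, and
\begin{equation}\label{eigen}
((h,v))=2a^2(h,v),\qquad h\in\F,\ v\in H^1_0.
\end{equation}
\end{lemma}

\begin{proof}
A form $h\in\F$ is smooth, with $\dd h=0$ and $\dd^*h=0$. So for $\phi\in C^\infty_c$ we have $\dd(\phi h)=\dd\phi\wedge h$ and $\dd^*(\phi h)=-g(\dd\phi,h)$, and \eqref{kornid} gives
\begin{equation}\label{cutoff}
\norm{\phi h}^2\le\int_{\Hyp}\big(3\abs{\dd\phi}^2+2a^2\phi^2\big)\abs{h}^2\Vol.
\end{equation}
Let $\rho$ be the distance from a fixed point, let $\chi\in C^\infty_c(\R)$ equal $1$ on $[-1,1]$, and put $\phi_n=\chi(\rho/n)$. Then $\phi_n\in C^\infty_c$, $\abs{\dd\phi_n}\le C/n$, and $\phi_nh\to h$ in $L^2$. By \eqref{cutoff} with $\phi=\phi_n-\phi_m$, the sequence $\phi_nh$ is Cauchy in $H^1_0$. Hence $h\in H^1_0$.

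Let $v\in\Lambda^1_c$. For large $n$, $\phi_n=1$ near the support of $v$, so the polarized form of \eqref{kornid} gives $((h,v))=((\phi_nh,v))=2a^2(h,v)$. Now \eqref{eigen} follows by density.
\end{proof}

\begin{lemma}\label{triple}
The space $\cH$ is closed in $L^2$, the space $\V$ is closed in $H^1_0$, and $\V$ is dense in $\cH$.
\end{lemma}

\begin{proof}
Let $h=h_1\dd x+h_2\dd y$ be an $L^2$ limit of elements of $\F$. Then $\dd h=0$ and $\dd^*h=0$ as distributions, and these are the Cauchy-Riemann equations for $h_1-ih_2$. By Weyl's lemma this function is holomorphic on the half-plane. The real part $F$ of a primitive is harmonic and satisfies $\dd F=h$. So $\F$ is closed in $L^2$, and therefore also in $H^1_0$.

For $\dd F\in\F$ and $\theta\in\Lambda^1_{c,\sigma}$ we have $(\dd F,\theta)=(F,\dd^*\theta)=0$. Thus $\F\perp\bH$ in $L^2$. Since $\bV\subset\bH$, \eqref{eigen} shows that $\F\perp\bV$ in $H^1_0$. An orthogonal sum of two closed subspaces is closed, which proves the first two claims. The third holds because $\bV$ is dense in $\bH$.
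\end{proof}

\section{The operators \texorpdfstring{$B$ and $\partial_t+A$}{B and d/dt+A}}\label{operators}
For a compact interval $I$ let
\[
E(I)=C(I;\cH)\cap L^2(I;\V),\qquad Y(I)=L^4\big(I;L^4(\Hyp)\big).
\]
By Lemma \ref{lady}, $E(I)\subset Y(I)$ and
\begin{equation}\label{EY}
\norm{u}_{Y(I)}^4\le4\sup_{t\in I}\norm{u(t)}_2^2\int_I\norm{u(t)}^2\,\dd t.
\end{equation}

\begin{lemma}[Properties of $B$]\label{Blemma}
We have $\ip{Bu,u}=0$ for $u\in\V$. Moreover, $B$ extends to a map $Y(I)\to L^2(I;\V')$ with
\begin{equation}\label{Blip}
\norm{Bu-Bw}_{L^2(I;\V')}\le\big(\norm{u}_{Y(I)}+\norm{w}_{Y(I)}\big)\norm{u-w}_{Y(I)}.
\end{equation}
\end{lemma}

\begin{proof}
For $u,w\in L^4$ and $v\in H^1_0$ let $b(u,v,w)=\int g(\nabla_uv,w)\Vol$. By H\"older's inequality and \eqref{kornineq},
\begin{equation}\label{holder}
\abs{b(u,v,w)}\le\norm{u}_4\norm{v}\norm{w}_4.
\end{equation}
Every $u\in\V$ satisfies $\dd^*u=0$ as a distribution. So for $v,w\in\Lambda^1_c$
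\begin{equation}\label{skew}
b(u,v,w)+b(u,w,v)=0,
\end{equation}
since the left side equals $(u,\dd\phi)$ with $\phi=g(v,w)\in C^\infty_c$. By \eqref{holder} and Lemma \ref{lady}, \eqref{skew} extends to all $v,w\in H^1_0$. In particular, for $u,v\in\V$,
\[
\ip{Bu,u}=0,\qquad \ip{Bu,v}=-b(u,v,u).
\]
The second formula defines $Bu\in\V'$ for every $1$-form $u\in L^4$. From \eqref{holder} and
\[
b(u,v,u)-b(w,v,w)=b(u-w,v,u)+b(w,v,u-w)
\]
we get $\norm{Bu-Bw}_{\V'}\le(\norm{u}_4+\norm{w}_4)\norm{u-w}_4$. H\"older's inequality in time gives \eqref{Blip}.
\end{proof}

Apart from its last assertion, the next lemma is a special case of a theorem of J.-L. Lions \cite[Chapter 3]{LionsMagenes}. Since $A$ is symmetric, it reduces to a scalar ODE.

\begin{lemma}[The linear equation]\label{linear}
Let $I=[t_0,t_1]$, $\xi\in\cH$ and $f\in L^2(I;\V')$. There is exactly one $u\in E(I)$, denoted by $S(\xi,f)$, such that
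\begin{equation}\label{lineq}
u(t)=\xi+\int_{t_0}^t(f-Au)\,\dd s\quad\text{in }\V',\qquad t\in I.
\end{equation}
It satisfies
\begin{equation}\label{linenergy}
\norm{u(t)}_2^2+2\int_{t_0}^t\norm{u}^2\,\dd s=\norm{\xi}_2^2+2\int_{t_0}^t\ip{f,u}\,\dd s,\qquad t\in I.
\end{equation}
Moreover,
\begin{equation}\label{linest}
\norm{S(0,f)}_{Y(I)}\le2\norm{f}_{L^2(I;\V')}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $t_0=0$. By Lemma \ref{triple} and the spectral theorem (Lemma \ref{spectral}), we may identify $\V\subset\cH\subset\V'$ with $L^2(\lambda\mu)\subset L^2(\mu)\subset L^2(\lambda^{-1}\mu)$, where $\lambda$ is a positive function on a finite measure space $(Z,\mu)$, and $A$ is multiplication by $\lambda$. Then $f$ is a measurable function on $I\times Z$, and
\[
G:=\xi^2+\lambda^{-1}\int_If^2\,\dd s\in L^1(\mu).
\]
At each point of $Z$ where $G$ is finite, set
\[
u(t)=e^{-\lambda t}\xi+\int_0^te^{-\lambda(t-s)}f(s)\,\dd s.
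\]
At such a point $u$ is absolutely continuous in $t$ and $\partial_tu+\lambda u=f$. Hence
\begin{equation}\label{scalar}
u(t)^2+2\lambda\int_0^tu^2\,\dd s=\xi^2+2\int_0^tfu\,\dd s.
\end{equation}
Since $2fu\le\lambda u^2+\lambda^{-1}f^2$, it follows that
\begin{equation}\label{dominate}
u(t)^2+\lambda\int_0^tu^2\,\dd s\le G,\qquad t\in I.
\end{equation}
So $u\in L^2(I;\V)$, and $u\in C(I;\cH)$ by dominated convergence. Integrating the ODE in time gives \eqref{lineq}, and integrating \eqref{scalar} over $Z$ gives \eqref{linenergy}. If $\xi=0$, then \eqref{dominate} bounds both $\sup_I\norm{u}_2^2$ and $\int_I\norm{u}^2\dd t$ by $\int G\,\dd\mu=\norm{f}^2_{L^2(I;\V')}$, so \eqref{linest} follows from \eqref{EY}.

Finally, let $w$ be the difference of two solutions, and let $W(t)=\int_0^tw\,\dd s\in\V$. Then $W\in C^1(I;\cH)$ and $\partial_tW=-AW$. Hence $\frac{\dd}{\dd t}\norm{W}_2^2=-2\norm{W}^2\le0$, so $W=0$ and $w=0$.
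\end{proof}

\section{Existence}\label{exist}
Call $u\in E(I)$ a \emph{solution on $I=[t_0,t_1]$ with datum $\xi\in\cH$} if
\begin{equation}\label{integral}
u(t)=\xi-\int_{t_0}^t(Au+Bu)\,\dd s\quad\text{in }\V',\qquad t\in I.
\end{equation}
For every $u\in E(I)$, both $Au$ and $Bu$ lie in $L^2(I;\V')$, by $\norm{Au}_{\V'}=\norm{u}$ and Lemma \ref{Blemma}. So for $I=[0,T]$ and $\xi=u_0$, \eqref{integral} is equivalent to conditions a)--c) of Theorem \ref{main}.

By Lemma \ref{linear}, the solutions on $I$ with datum $\xi$ are exactly the fixed points of
\[
\Phi:Y(I)\to E(I)\subset Y(I),\qquad \Phi(v)=S(\xi,-Bv).
\]
Since $S$ is linear, \eqref{linest} and \eqref{Blip} give
\begin{equation}\label{key}
\norm{\Phi(v)-\Phi(w)}_{Y(I)}\le2\big(\norm{v}_{Y(I)}+\norm{w}_{Y(I)}\big)\norm{v-w}_{Y(I)}.
\end{equation}
Also, by \eqref{linenergy} and $\ip{Bu,u}=0$, every solution satisfies
\begin{equation}\label{energy}
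\norm{u(t)}_2^2+2\int_{t_0}^t\norm{u}^2\,\dd s=\norm{\xi}_2^2,\qquad t\in I.
\end{equation}
We fix $\delta=\frac1{18}$ and construct the solution in two steps.

\medskip
\noindent{\bf Step 1: Solving on one interval.}
We claim that for every $t_0\in[0,T)$ and $\xi\in\cH$ there are $t_1\in(t_0,T]$ and a solution $u$ on $I=[t_0,t_1]$ with datum $\xi$ such that
\begin{equation}\label{alternative}
t_1=T\qquad\text{or}\qquad\norm{u}_{Y(I)}\ge\delta.
\end{equation}
Let $\ell=S(\xi,0)$ be the linear flow on $[t_0,T]$. The function $t\mapsto\norm{\ell}_{Y([t_0,t])}$ is continuous and vanishes at $t_0$. Let $t_1\in(t_0,T]$ be the last time at which it is at most $2\delta$. Then either $t_1=T$ or $\norm{\ell}_{Y(I)}=2\delta$.

Consider the closed ball in $Y(I)$ with center $\ell=\Phi(0)$ and radius $\delta$. Its elements have norm at most $3\delta$. So for $v,w$ in the ball, \eqref{key} gives
\[
\norm{\Phi(v)-\ell}_{Y(I)}\le18\delta^2=\delta,\qquad
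\norm{\Phi(v)-\Phi(w)}_{Y(I)}\le\tfrac23\norm{v-w}_{Y(I)}.
\]
Hence $\Phi$ has a fixed point $u$ in the ball. If $t_1<T$, then $\norm{u}_{Y(I)}\ge\norm{\ell}_{Y(I)}-\delta=\delta$, which proves \eqref{alternative}.

\medskip
\noindent{\bf Step 2: Counting the intervals.}
Apply Step 1 at time $0$ with datum $u_0$, then at time $t_1$ with datum $u(t_1)$, and so on, for as long as $T$ has not been reached. By \eqref{integral}, the first $n$ pieces join to a solution $u$ on $[0,t_n]$ with datum $u_0$. If $t_n<T$, then \eqref{alternative}, \eqref{EY} and \eqref{energy} give
\[
n\delta^4\le\int_0^{t_n}\norm{u(t)}_4^4\,\dd t\le4\norm{u_0}_2^2\cdot\tfrac12\norm{u_0}_2^2.
\]
So $t_n=T$ for some $n\le1+2\delta^{-4}\norm{u_0}_2^4$. This proves existence.

\section{Uniqueness}\label{unique}
Let $u$ and $w$ be solutions on $[0,T]$ with datum $u_0$. Both are continuous with values in $\cH$, so there is a largest $t_0\in[0,T]$ such that $u=w$ on $[0,t_0]$. Suppose $t_0<T$. Since $u,w\in Y([0,T])$, we can choose $t_1\in(t_0,T]$ so that on $I=[t_0,t_1]$
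\[
\norm{u}_{Y(I)}+\norm{w}_{Y(I)}\le\tfrac14.
\]
On $I$, both are fixed points of the map $\Phi$ with $\xi=u(t_0)=w(t_0)$. By \eqref{key}, $\norm{u-w}_{Y(I)}\le\frac12\norm{u-w}_{Y(I)}$. So $u=w$ on $I$, contrary to the choice of $t_0$. The proof of Theorem \ref{main} is complete.

\section{Proofs of the corollaries}\label{corollaries}

\subsection{Energy equality: proof of Corollary \ref{energycor}}
This is \eqref{energy} on $[0,T]$, because $\norm{u}^2=2\norm{\Def u}_2^2$.

\subsection{Harmonic data: proof of Corollary \ref{harmoniccor}}
Let $h=\dd F\in\F$. By \eqref{eigen}, $Ah=2a^2h$. The tensor $\nabla h$ is the Hessian of $F$, so it is symmetric. Hence for $v\in\V$ we have $\ip{Bh,v}=b(h,h,v)=b(v,h,h)$, which vanishes by \eqref{skew}. Thus $B=0$ on $\F$, and $e^{-2a^2t}h$ satisfies a)--c) with $u_0=h$.

\appendix
\section{Functional analysis}\label{appendix}
We use the spectral theorem in the following form: a bounded symmetric operator on a separable Hilbert space is, up to an isometric isomorphism, multiplication by a bounded real function on $L^2(Z,\mu)$ for some finite measure space $(Z,\mu)$. See \cite[Section VII.2]{ReedSimon}; the proof by cyclic subspaces is the same for real scalars. The consequence below is standard. We write $L^2(\lambda\mu)$ for the $L^2$ space of the measure $\lambda\,\dd\mu$.

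\begin{lemma}\label{spectral}
Let $V\subset H$ be real Hilbert spaces with inner products $((\cdot,\cdot))$ and $(\cdot,\cdot)$. Assume that $H$ is separable and that the inclusion is continuous and dense. Then there are a finite measure space $(Z,\mu)$, a measurable function $\lambda:Z\to[c,\infty)$ with $c>0$, and an isometry of $H$ onto $L^2(\mu)$ that maps $V$ isometrically onto $L^2(\lambda\mu)$.

Consequently, under the pairing $\int fv\,\dd\mu$, the space $V'$ becomes $L^2(\lambda^{-1}\mu)$, and the map $u\mapsto((u,\cdot))$ becomes multiplication by $\lambda$.
\end{lemma}

\begin{proof}
Define $K:H\to V$ by $((K\xi,v))=(\xi,v)$ for all $v\in V$. Since $(\xi,K\eta)=((K\xi,K\eta))$, the operator $K$ is bounded, symmetric and nonnegative on $H$. It is injective because $V$ is dense in $H$. So we may assume that $H=L^2(\mu)$ and that $K$ is multiplication by $1/\lambda$, with $\lambda$ as in the statement. For $v=K\xi$,
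\[
((v,v))=(\xi,v)=\int\lambda v^2\,\dd\mu.
\]
The range of $K$ is dense in $V$, since an element of $V$ orthogonal to it satisfies $(\xi,v)=0$ for all $\xi\in H$. The range equals $L^2(\lambda^2\mu)$, so it is also dense in $L^2(\lambda\mu)$. Both $V$ and $L^2(\lambda\mu)$ are complete and continuously embedded in $H$, so they coincide, with equal norms.
\end{proof}

\end{document}
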